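# Closed-Form Tachyon Amplitude and Transition Temperatures for D-Branes Intersecting at Up to Three Angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sethi, Chowdhury and Sarkar expressed the thermal one-loop mass of the tachyon of intersecting D3 branes as sums over oscillator levels, which they evaluated numerically. We carry out the level sums exactly, for two stacks of D$p$ branes at one, two or three angles in the Yang–Mills limit. We also include the tadpole diagram, which makes the on-shell amplitude gauge independent. The result is a two-parameter proper-time integral, finite in every ultraviolet region for $p\le6$. For a single angle, the tadpole invalidates the expansion well below the transition temperature quoted earlier. Near a supersymmetric intersection the expansion is controlled, and we obtain the transition analytically. With two angles there is exactly one transition temperature. For D3 branes it obeys $\sqrt{2\delta/g^2N}<T_c<2\sqrt{\delta/g^2N}$, where $-\delta$ is the tree-level mass squared. With three angles the tachyon can be removed only in a bounded range of temperatures, and it returns on further heating.

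## 1 Introduction

Two D-branes that cross at generic angles support a tachyon, whose condensation recombines them [5–7]. This instability was proposed in [4] as the holographic counterpart of Cooper pairing. It is therefore natural to ask whether heating removes it.

The question was studied in the Yang–Mills limit for D1 branes in [1] and for D3 branes in [2], with one angle $\theta=2\pi\alpha' q$. In [2] the irreducible one-loop diagrams were written as sums over oscillator levels $n$ and transverse momenta $\mathbf k$. The tachyon amplitude was shown to be finite at large $n$ and fixed $\mathbf k$, while the opposite region was left open. Truncated sums, with a fixed infrared mass, gave $T_c=15.96\sqrt q$ at $g^2=1/100$. The colour factors for stacks were found in [3].

Here we consider stacks of $N_1$ and $N_2$ D$p$ branes, $N=N_1+N_2$, at angles $\theta_a=2\pi\alpha' q_a$ with $q_1\ge q_2\ge q_3\ge0$. The lowest mode has

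$$m^2_{\rm tree}=-\delta,\qquad \delta=q_1-q_2-q_3 .$$

The configuration of [2] is $p=3$, $N=2$, $q_2=q_3=0$. Our results are the following.

1. The complete one-loop amplitude at any temperature is given by (3.6), (3.7) and (3.10). It is ultraviolet finite for all $p\le6$.
2. For one angle and $p=3$, the irreducible part grows as $g^2NT^2/2$, but the tadpole grows as $\pi^2g^2NT^4/6q$. The transition temperature cannot be read off from the irreducible part.
3. For two angles and $\delta$ of the size of the one-loop correction, the mass squared increases strictly with $T$. It vanishes at one temperature, which satisfies
$$T_0<T_c<2^{1/(p-1)}\,T_0,\qquad T_0=\Big(\frac{2\delta}{b_p\,g^2N}\Big)^{1/(p-1)},\qquad 3\le p\le 6, \tag{1.1}$$
where
$$b_p=8\pi^{-(p+1)/2}\,\Gamma\Big(\frac{p-1}2\Big)(1-2^{1-p})\,\zeta(p-1),\qquad b_3=1 . \tag{1.2}$$
The lower bound is approached both for $T_0\ll\sqrt{q_1}$ and for $T_0\gg\sqrt{q_1}$.
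4. For three angles in the same regime and $4\le p\le6$, the thermal mass squared is positive at low temperature and negative at high temperature.

Results 3 and 4 hold at leading order in the coupling. To our knowledge they are the first controlled determinations of the temperatures at which this tachyon is lifted.

The tools are known. We use Schwinger's proper time [8], which Bordag and Skalozub applied to the charged gluon in a hot chromomagnetic field [9]. The cancellations that make maximal Yang–Mills theory one-loop finite below eight dimensions are described in [10]. At zero temperature, string two-point functions of fields at intersections were computed in [11], and adjoint masses at non-supersymmetric angles in [12]. A hot D3/D3′ intersection was studied holographically in [13], as a function of the brane separation.

Section 2 sets up the spectrum. Section 3 derives the amplitude and analyses it, including the single-angle case. Section 4 reduces it at a supersymmetric intersection, and section 5 finds the transition temperatures. Section 6 discusses the scope of the results. The appendices contain the traces and the proof of the bounds.

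## 2 Tree-level spectrum

### 2.1 Bosons

We use ten-dimensional notation, with $X_M=-i\partial_M+A_M$. The components of $A_M$ transverse to the branes are the scalars $\Phi$. The Euclidean action, normalized as in [2], is

$$S=\frac1{g^2}\int d^{p+1}x\;{\rm tr}\Big(\tfrac12F_{MN}F_{MN}+\text{fermions}\Big),\qquad F_{MN}=i[X_M,X_N].$$

Let $k\le3$ be the number of non-zero angles. The background is

$$\Phi_a=q_ax_a\,{\rm diag}\Big(\frac{N_2}{N}\mathbb 1_{N_1},-\frac{N_1}{N}\mathbb 1_{N_2}\Big),\qquad a=1,\dots,k. \tag{2.1}$$

The other $d=p+1-k$ worldvolume coordinates, including time, are called $z$. The branes are non-compact. We call the off-diagonal blocks of a field charged and the diagonal blocks neutral.

In the background Feynman gauge all fluctuations are governed by one operator,

$$H=X_MX_M+2\sum_{M<N}[X_M,X_N]L_{MN},\qquad \Gamma_1=-\frac12\int\frac{d\tau}{\tau}\,{\rm Str}\,e^{-\tau H}. \tag{2.2}$$

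Here $X_M$ acts in the adjoint representation and $\Gamma_1$ is the one-loop effective action. The supertrace runs over three sectors:

- the vector, with weight $1$ and $(L_{MN})_{AB}=\delta_{MA}\delta_{NB}-\delta_{MB}\delta_{NA}$;
- the ghosts, with weight $-2$ and $L_{MN}=0$;
- the 16-component spinor, with weight $-\frac12$ and $L_{MN}=\frac12\Gamma_{MN}$.

We label the first two together by $r=B$ and the last by $r=F$.

On the upper charged block $X_M$ acts as an operator $\pi_M$, whose components in the plane $(x_a,\Phi_a)$ are $(-i\partial_a,\,q_ax_a)$. Let $J_a=-iL_{x_a\Phi_a}$ be the spin in that plane. Then $H$ reduces to $H_c=\pi^2+2\sum_aq_aJ_a$, with eigenvalues

$$P^2+\sum_aq_a(2n_a+1+2J_a), \tag{2.3}$$

where $P$ is the momentum along $z$. The vector $e_a=(1,-i)/\sqrt2$ in the $a$-th plane has $J_a=-1$. The lowest mode is therefore

$$W_M=C\,e_{1M}\Psi,\qquad \Psi=\psi(x)e^{iP\cdot z},\qquad \psi=\prod_a(q_a/\pi)^{1/4}e^{-q_ax_a^2/2}, \tag{2.4}$$

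where $C$ is an $N_1\times N_2$ matrix. Its eigenvalue is $P^2-\delta$. Direct differentiation gives

$$\pi_M\Psi=\Big(P_M+i\sqrt2\sum_aq_ax_a\,e_{aM}\Big)\Psi . \tag{2.5}$$

Since $e_a\cdot e_b=0$, we have $\pi\cdot W=0$. Thus $W$ solves the linearized field equations when $P^2=\delta$.

We define the self-energy $\Pi$ by writing the quadratic effective action per unit volume of $z$ as

$$\frac2{g^2}\,(P^2-\delta+\Pi)\,{\rm tr}\,C^\dagger C . \tag{2.6}$$

At $T>0$ we take $P$ to have no time component.

### 2.2 Fermions

The fermion spectrum is (2.3) with $J_a=\pm\frac12$. Each choice of $(J_1,J_2,J_3)$ occurs twice in the spinor. Write $c_a=\cosh q_as$, so that $c_a=1$ for $a>k$. The weighted spin traces of $\exp(-2s\sum_a q_aJ_a)$ are

$$\chi_B(s)=2+2\sum_{a=1}^3\cosh2q_as,\qquad \chi_F(s)=-8c_1c_2c_3 . \tag{2.7}$$

Fermions are antiperiodic in time, with period $\beta=1/T$. The heat kernels along $z$ at coincident points are

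$$\Theta_{B,F}(\tau)=(4\pi\tau)^{-d/2}\sum_{n\in\mathbb Z}(\pm1)^ne^{-n^2\beta^2/4\tau}. \tag{2.8}$$

## 3 One-loop two-point tachyon amplitude

### 3.1 Vertices

We add $W$ to the background and expand (2.2) to second order. The operator $X_M$ acts by commutators, so $W$ multiplies a fluctuation either from the left or from the right. A term with one multiplication of each kind changes the block of the fluctuation and has zero trace. The purely left and purely right terms are equal, which cancels the $\frac12$ in (2.2).

In the left terms the right colour index is a spectator. The spectator values in the two stacks contribute equally, being related by reversing the signs of $\Phi_a$ and $P$. The colour factor is therefore $N\,{\rm tr}\,C^\dagger C$.

What remains is a problem with one charged and one neutral component. Using (2.5), its operator is

$$H=\begin{pmatrix}H_c+\psi^2(1-2J_1)&V\\ V^\dagger&-\partial^2+\psi^2(1+2J_1)\end{pmatrix}, \tag{3.1}$$

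$$V=\Psi\Big[-i\sqrt2\,\partial_1+2|P|E_0+2\sqrt2\,i\sum_{a\ge2}q_ax_aE_a\Big]. \tag{3.2}$$

Here $E_0=\hat P_Me_{1N}L_{MN}$ and $E_a=e_{aM}e_{1N}L_{MN}$, with $\hat P=P/|P|$ and all $M,N$ summed. The first term of $V$ comes from $X_MX_M$, and the others from the spin term.

The matrices $1,E_0,E_2,E_3$ shift $(J_1,J_2,J_3)$ by different amounts, so they do not interfere in a trace. We only need the weighted traces $S_{r\alpha}$ of $E_\alpha^\dagger\exp(-2s\sum_a q_aJ_a)E_\alpha$. Appendix A gives

$$\begin{aligned}S_{B0}&=1+e^{2q_1s},& S_{F0}&=-2e^{q_1s}c_2c_3,\\ S_{Ba}&=e^{2q_1s}+e^{2q_as},& S_{Fa}&=-2e^{(q_1+q_a)s}c_{a'},\end{aligned} \tag{3.3}$$

where $a=2,3$ and $a'=5-a$.

### 3.2 Irreducible diagrams

Let $U$ be the diagonal perturbation in (3.1), and $H_0$ the unperturbed operator. Second-order perturbation theory gives

$$\Pi^{\rm irr}=\frac{g^2N}2\int d\tau\Big\{{\rm Str}\big[Ue^{-\tau H_0}\big]-\int_0^\tau ds\;{\rm Str}\big[V^\dagger e^{-sH_c}Ve^{(\tau-s)\partial^2}\big]\Big\}. \tag{3.4}$$

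A cutoff on $\tau$ preserves background gauge invariance. All manipulations below are made at fixed $\tau$.

We evaluate the traces in neutral plane waves with momentum $l_a$ along $x_a$. The sums over charged levels are then expectation values in coherent states, computed in (A.1). To state the result, define

$$y_a=e^{-2q_as},\qquad A_a=\tau-s+\frac{1-y_a}{2q_a},\qquad \mu=\prod_{a\le k}A_a^{-1/2},\qquad Q=\sum_aq_a . \tag{3.5}$$

The three operations are as follows.

- The level sums and the neutral propagator give the Gaussian $e^{-Qs-\sum_a A_al_a^2}$.
- The $l$ integral gives $(4\pi)^{-k/2}\mu$ and replaces $l_a^2$ by $1/2A_a$.
- The sum over momenta along $z$ gives $\Theta_r(\tau)\,e^{-P^2s(\tau-s)/\tau}$.

In the last term of (3.2) we use $x_a\psi_0=\psi_1/\sqrt{2q_a}$, where $\psi_j$ are the oscillator states. An insertion of $-2J_a$ turns $\chi_r$ into $\chi_r^{(a)}=s^{-1}\partial\chi_r/\partial q_a$.

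Including the tadpole, to be computed next, the amplitude is

$$\boxed{\;\Pi=\frac{g^2N}{2(4\pi)^{k/2}}\int_0^\infty d\tau\sum_{r=B,F}\Theta_r(\tau)K_r(\tau),\qquad K_r=K_r^{\rm irr}+K_r^{\rm tad},\;} \tag{3.6}$$

with

$$\begin{aligned}K_r^{\rm irr}={}&\frac{\chi_r(0)}{\tau^{k/2}}+\Big[e^{-Qs}\mu\,\big(\chi_r+\chi_r^{(1)}\big)\Big]_{s=\tau}\\&-\int_0^\tau ds\;e^{-Qs-P^2s(\tau-s)/\tau}\,\mu\Big[\frac{\chi_r}{A_1}+4P^2S_{r0}+\sum_{a=2}^k\Big(4q_ay_a+\frac{(1-y_a)^2}{A_a}\Big)S_{ra}\Big].\end{aligned} \tag{3.7}$$

The first line contains the four-point vertices, with a neutral and a charged loop respectively. The second line contains all diagrams with two three-point vertices.

### 3.3 The tadpole

The charged loop also sources the background. Write $q_ax_a\to q_ax_a+\varphi_a$ in (2.1). The classical action contains $(N_1N_2/g^2N)\int(\partial\varphi_a)^2$. The variation of $\Gamma_1$ is

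$$N_1N_2\int d\tau\;{\rm Str}\Big[e^{-\tau H_c}\sum_a\big(2q_ax_a\varphi_a+2J_a\partial_a\varphi_a\big)\Big].$$

No other neutral field is sourced. The orbital currents vanish because the oscillator kernel is real and symmetric, and the remaining spin matrices have no diagonal elements.

The oscillator kernel at coincident points is

$$G_\tau(x)=\prod_a\Big(\frac{q_a}{2\pi\sinh2q_a\tau}\Big)^{1/2}e^{-q_ax_a^2\tanh q_a\tau},$$

and it obeys $2q_ax_aG_\tau=-\coth(q_a\tau)\,\partial_aG_\tau$. The field equation is therefore

$$\nabla^2\varphi_a=-\frac{g^2N}2\,\partial_a\int d\tau\sum_r\Theta_r\,G_\tau\,\big(\chi_r\coth q_a\tau-\chi_r^{(a)}\big). \tag{3.8}$$

We solve it with $\partial\varphi_a\to0$ at infinity, so that $q_a$ are the asymptotic slopes.

The shift changes the tachyon eigenvalue by $\langle\sum_a2q_ax_a\varphi_a-2\partial_1\varphi_1\rangle$, averaged with weight $\psi^2$. Since $2q_ax_a\psi^2=-\partial_a\psi^2$, integration by parts gives

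$$\Pi^{\rm tad}=-\sum_a\eta_a\langle\partial_a\varphi_a\rangle,\qquad \eta=(1,-1,-1).$$

In Fourier space, (3.8) supplies a factor $l_a^2/l^2$. The transforms of $G_\tau$ and $\psi^2$ multiply to a Gaussian with variances $v_a=q_a(1-e^{-2q_a\tau})$ and total weight $(4\pi)^{-k/2}[e^{-Qs}\mu]_{s=\tau}$. The mean of $l_a^2/l^2$ in this Gaussian is

$$w_a(\tau)=\frac12\int_0^\infty d\lambda\;\frac{v_a}{1+\lambda v_a}\prod_{b\le k}(1+\lambda v_b)^{-1/2},\qquad \sum_aw_a=1 . \tag{3.9}$$

Hence

$$K_r^{\rm tad}=\Big[e^{-Qs}\mu\sum_{a\le k}\eta_aw_a\big(\chi_r\coth q_as-\chi_r^{(a)}\big)\Big]_{s=\tau}. \tag{3.10}$$

### 3.4 Analysis of the amplitude

#### 3.4.1 Gauge independence

A change of gauge fixing changes $\Gamma_1$ by a term proportional to the classical field equations, also at finite temperature [14]. When $P^2=\delta$, the configuration (2.4) extends to a classical solution through order $|C|^2$, once we add the neutral field that it sources.

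On this solution the $|C|^2$ term of $\Gamma_1$ has two parts. One is (3.4). The other is the one-loop source contracted with that neutral field, which is the tadpole diagram. Their sum (3.6) is therefore gauge independent on shell. The argument does not apply to the irreducible part alone.

#### 3.4.2 Ultraviolet finiteness

Every ultraviolet region, whether of large level, momentum or frequency, corresponds to $\tau\to0$. There the terms $n\ne0$ of (2.8) vanish faster than any power. The $n=0$ term involves only the sums of the bosonic and fermionic traces:

$$\begin{aligned}\chi_B+\chi_F&=16\prod_{\pm,\pm}\sinh\tfrac12(q_1\pm q_2\pm q_3)s=O(s^4),\\ S_{B0}+S_{F0}&=2e^{q_1s}(c_1-c_2c_3)=O(s^2),\\ S_{Ba}+S_{Fa}&=2e^{(q_1+q_a)s}\big(\cosh(q_1-q_a)s-c_{a'}\big)=O(s^2).\end{aligned} \tag{3.11}$$

Moreover $A_a=\tau(1+O(\tau))$ uniformly in $0\le s\le\tau$, and $0\le w_a\le1$. It follows that $K_B+K_F=O(\tau^{3-k/2})$. The integrand of (3.6) is then $O(\tau^{3-(p+1)/2})$, which is integrable for $p\le6$. This includes the region of large $\mathbf k$ left open in [2].

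The leading coefficient provides a check on all the vertices. With $\rho=q_1^2-q_2^2-q_3^2$, equations (3.7) and (3.11) give

$$\tau^{k/2-3}\big(K_B^{\rm irr}+K_F^{\rm irr}\big)\to4q_1\rho-\frac43\Big[P^2\rho+\sum_{a=2,3}q_a\big((q_1-q_a)^2-q_{a'}^2\big)\Big].$$

At $P^2=\delta$ this equals $\frac83\sum_a\eta_aq_a^3$.

For $N=2$, short proper times generate a local $F^4$ term of Born–Infeld form [10, 15], which has no tadpole in a constant field. Its energy density is $-I\prod_{\pm,\pm}(q_1\pm q_2\pm q_3)$, where $I=\int d\tau\,\tau^3(4\pi\tau)^{-(p+1)/2}$. This matches the quartic term of $\prod_a(1+\ell^2q_a^2)^{1/2}/(g^2\ell^2)$ when $\ell^2=8g^2I$.

The corresponding string mass squared is $-\sum_a\eta_a\arctan(\ell q_a)/\ell$ [5, 6]. Its first correction is $\frac83g^2I\sum_a\eta_aq_a^3$, exactly the value found above.

#### 3.4.3 Infrared issues

For $\delta>0$ the loop contains the tachyon itself, so the integral needs a prescription at large $\tau$. In the next subsection we keep a fixed upper cutoff of order $1/q$. The part beyond this cutoff is linear in $T$ at high temperature, since only the static bosonic mode survives there. In sections 4 and 5 the integrals converge and no infrared regulator is used.

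#### 3.4.4 A single angle

For $k=1$ we have $w_1=1$, and the terms $\chi_r^{(1)}$ cancel between (3.7) and (3.10). With $q=q_1$ and $A=A_1$,

$$K_r=\frac{\chi_r(0)}{\sqrt\tau}+\Big[\frac{e^{-qs}\chi_r}{qA^{3/2}}\Big]_{s=\tau}-\int_0^\tau ds\,\frac{e^{-qs-P^2s(\tau-s)/\tau}}{\sqrt A}\Big[\frac{\chi_r}A+4P^2S_{r0}\Big]. \tag{3.12}$$

For $p=3$ and $N=2$, this is the full one-loop amplitude for the configuration of [2].

To expand it at high temperature, introduce

$$\Delta_p(\tau)=\frac{\Theta_B-\Theta_F}{(4\pi\tau)^{k/2}}=\frac4{(4\pi\tau)^{(p+1)/2}}\sum_{n=1,3,5,\dots}e^{-n^2\beta^2/4\tau}. \tag{3.13}$$

Integrating term by term gives

$$8\int_0^\infty d\tau\,\Delta_p=b_pT^{p-1},\qquad 8\int_0^\infty\frac{d\tau}\tau\,\Delta_p=4\pi b_{p+2}T^{p+1}, \tag{3.14}$$

with $b_p$ as in (1.2), so that $b_5=\pi/12$. Bounding the sum by an integral gives $\Delta_3\le2T(4\pi\tau)^{-3/2}$.

Write the integrand of (3.6) as $(\Theta_B-\Theta_F)K_B+\Theta_F(K_B+K_F)$. By section 3.4.2, the second term has an integral bounded uniformly in $T$. In the first term,

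$$\sqrt\tau\,K_B^{\rm irr}=8+O(\tau),\qquad \sqrt\tau\,K_B^{\rm tad}=\frac8{q\tau}-4+O(\tau).$$

By the bound on $\Delta_3$, the remainders and the cutoff contribute $O(T)$. For $p=3$ we conclude that

$$\Pi^{\rm irr}=\frac{g^2N}2T^2+O(T),\qquad \Pi^{\rm tad}=g^2N\Big(\frac{\pi^2T^4}{6q}-\frac{T^2}4\Big)+O(T). \tag{3.15}$$

The first expression is half the thermal mass squared $g^2NT^2$ of a scalar [18]. This is expected, since the tachyon is half scalar and half static spatial gauge field.

The criterion of [2] is $\Pi^{\rm irr}=q$. At leading order it gives $T^2=2q/g^2N$, or $T=10\sqrt q$ for $N=2$ and $g^2=1/100$. At that temperature, however, the tadpole is $2\pi^2q/(3g^2N)\approx330\,q$.

The failure is not cured by simply adding the tadpole. Since $\Pi^{\rm tad}=-\langle\partial_1\varphi_1\rangle$, it cancels the tree-level mass only when the slope has changed by an amount comparable to $q$. The one-loop expansion about straight branes thus cannot locate a transition at one angle, and we do not assign one. The obstruction disappears when $\delta\ll q_1$.

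## 4 The amplitude near a supersymmetric intersection

For $k=2,3$ the intersection is supersymmetric at $\delta=0$ [5]. Let $\epsilon=g^2Nq_1^{(p-3)/2}\ll1$. We take $\delta/q_1=O(\epsilon)$, with $T/\sqrt{q_1}$ and the ratios of the angles of order one. The tadpole then changes the slopes only by a fraction $O(\epsilon)$.

The tree-level mass is now of the same order as the loop. As in the usual calculation of symmetry restoration [16], it is treated as a perturbation:

$$m^2(T)=-\delta+\Pi_*(T),\qquad \Pi_*=\Pi\big|_{\delta=0,\;P=0}. \tag{4.1}$$

The point $\delta=P=0$ is on shell, so $\Pi_*$ is gauge independent. No tachyon propagates in the loop.

For $k=2$ the mode $e_2\psi$ is also light. It does not mix with $e_1\psi$, because the two have opposite signs under a rotation by $\pi$ in the first plane. By symmetry its mass squared is $\delta+\Pi_*$. All other charged bosons have masses squared of order $q_a$.

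At $\delta=0$, equation (3.11) shows that $\chi=\chi_B+\chi_F$ and $S_{Ba}+S_{Fa}$ vanish. Since $\chi$ vanishes on the whole plane $\sum_a\eta_aq_a=0$, its derivatives there obey $\chi^{(a)}=\eta_a\chi^{(1)}$. Using $\sum_a w_a=1$, the tadpole then cancels the remaining term $\chi^{(1)}$ in (3.7). Hence

$$K_B+K_F=0\quad\text{for every }\tau .$$

The mode stays massless at $T=0$, as supersymmetry requires. For three angles this cancellation needs the tadpole. At finite temperature we are left with

$$\Pi_*(T)=4g^2N\int_0^\infty d\tau\,\Delta_p(\tau)\,\kappa(\tau),\qquad \kappa=-\tfrac18\tau^{k/2}K_F . \tag{4.2}$$

To simplify $\kappa$, note that $y_1=y_2y_3$. Put $R=(1+y_2)(1+y_3)$ and $Y=(1+y_1)R$, with $y_3=1$ if $k=2$. Then

$$-e^{-Qs}\chi_F=Y,\qquad -e^{-Qs}\chi_F^{(a)}=Y\,\frac{1-y_a}{1+y_a},\qquad -e^{-Qs}S_{Fa}=1+y_{a'} .$$

At fixed $\tau$ we have $\partial_s\mu=\frac12\mu\sum_a(1-y_a)/A_a$. The integrand of (3.7) can therefore be rearranged as

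$$\mu\Big[\frac Y{A_1}+\sum_{a=2}^k(1+y_{a'})\Big(4q_ay_a+\frac{(1-y_a)^2}{A_a}\Big)\Big]=\partial_s\big[(4-2R)\mu\big]+2\mu\nu,$$

where

$$\nu=\frac{2y_1+y_2+y_3}{A_1}+\frac{y_3(1-y_2)}{A_2}+\frac{y_2(1-y_3)}{A_3},$$

and the last term is absent for $k=2$. Integrating the total derivative gives

$$\kappa=\frac12+\frac{\tau^{k/2}}2\Big[\mu\Big(y_1+y_2+y_3+Y\sum_{a\le k}\frac{\eta_aw_ay_a}{1-y_a^2}\Big)\Big]_{s=\tau}-\frac{\tau^{k/2}}4\int_0^\tau ds\,\mu\nu . \tag{4.3}$$

## 5 Transition temperatures

### 5.1 Two angles

In $\Pi_*$ we set $q_1=q_2=q$. Then $A_1=A_2=A$ and $w_1=w_2$, so the tadpole vanishes. Also $\mu\nu=2(1+y)/A^2$. Using $\partial_sA^{-1}=(1-y)/A^2$ once more, (4.3) becomes a function of $u=q\tau$ alone:

$$\kappa(u)=1+\frac{2u}{e^{2u}-1}-u\int_0^u\frac{e^{-2\sigma}\,d\sigma}{\big(u-\sigma+\frac12(1-e^{-2\sigma})\big)^2}. \tag{5.1}$$

This has an independent check. The background is self-dual, so the non-zero spectra of the vector and spinor operators reduce to that of the scalar operator [17]. Thus $K_B/8$ should equal the kernel of a single spinless field. Setting $\chi_r=1$ and $S_{r\alpha}=0$ in (3.7) indeed reproduces (5.1).

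Appendix B proves that

$$\tfrac12<\kappa(u)<1\quad\text{for all }u>0, \tag{5.2}$$

and that $\kappa=1-\frac23u+O(u^2)$ at small $u$, while $\kappa=1-\frac1{2u}+O(u^{-2})$ at large $u$.

Every term of $\Delta_p$ increases with $T$, and $\kappa$ is positive. Hence $\Pi_*$ increases strictly. By (3.14) and (5.2), for $3\le p\le6$,

$$\tfrac14b_p\,g^2NT^{p-1}<\Pi_*(T)<\tfrac12b_p\,g^2NT^{p-1}. \tag{5.3}$$

For each $\delta>0$ the equation $\Pi_*(T_c)=\delta$ therefore has exactly one solution, and it obeys (1.1).

The ratio of $\Pi_*$ to its upper bound is an average of $\kappa(q\tau)$ over $\tau$ of order $T^{-2}$. Since $\kappa\to1$ at both ends, dominated convergence gives $T_c/T_0\to1$ as $T_0/\sqrt q$ tends to $0$ or to $\infty$. The limit $\epsilon\to0$ is taken first.

For D3 branes the transition temperature is the unique root of

$$\boxed{\;q_1-q_2=\frac{g^2N}{\pi^2}\sum_{n=1,3,5,\dots}\int_0^\infty\frac{d\tau}{\tau^2}\;e^{-n^2/4\tau T_c^2}\,\kappa(q\tau).\;} \tag{5.4}$$

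Here $T_0=\sqrt{2\delta/g^2N}$ and $T_0<T_c<\sqrt2\,T_0$. At low temperature, the large-$u$ form of $\kappa$ and (3.14) give

$$T_c=T_0\Big(1+\frac{\pi^2T_0^2}{12q}+O(T_0^4/q^2)\Big).$$

At high temperature $\Delta_3/T\to(4\pi\tau)^{-3/2}$. Dominated convergence, with the bound below (3.14), then gives

$$T_c=T_0+\frac{\sqrt q}{2\pi^{3/2}}\int_0^\infty\frac{1-\kappa(u)}{u^{3/2}}\,du+o(\sqrt q).$$

### 5.2 Three angles

Now $q_1=q_2+q_3$ with $q_3>0$, and $4\le p\le6$. We need the behaviour of (4.3) at its two ends.

**Large $\tau$.** The square bracket in (4.3) is exponentially small. In the integral, each numerator of $\nu$ is $O(e^{-2q_3s})$. For $s\le\tau/2$ we have $A_a\ge\tau/2$, so this range gives $O(\tau^{-5/2})$. For $s\ge\tau/2$ the $A_a$ are bounded below and the numerators are exponentially small. Hence

$$\kappa=\tfrac12+O(1/\tau). \tag{5.5}$$

**Small $\tau$.** Only the tadpole term is singular, and

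$$\kappa=-\frac\gamma\tau+O(1),\qquad \gamma=\frac{w_2(0)}{q_2}+\frac{w_3(0)}{q_3}-\frac{w_1(0)}{q_1}. \tag{5.6}$$

Since $v_a\simeq2q_a^2\tau$, equation (3.9) gives

$$\gamma=\frac12\int_0^\infty d\lambda\;\frac{f(q_2)+f(q_3)-f(q_2+q_3)}{\prod_b(1+\lambda q_b^2)^{1/2}},\qquad f(q)=\frac q{1+\lambda q^2}.$$

For $\lambda>0$ the ratio $f(q)/q$ decreases strictly, so $f(q_2+q_3)<f(q_2)+f(q_3)$. Therefore $\gamma>0$ for every supersymmetric triple of angles.

By (5.5) and (5.6), both $\tau(\kappa-\frac12)$ and $\kappa+\gamma/\tau$ are bounded on $(0,\infty)$. Equation (3.14) then yields

$$\Pi_*(T)=\begin{cases}\ \ \frac14b_p\,g^2N\,T^{p-1}+O(T^{p+1}),&T\to0,\\[4pt] -2\pi\gamma\,b_{p+2}\,g^2N\,T^{p+1}+O(T^{p-1}),&T\to\infty .\end{cases} \tag{5.7}$$

The continuous function $\Pi_*$ thus has a finite positive maximum, which we call $\delta_{\max}$. There are three cases.

- If $\delta>\delta_{\max}$, the mode is tachyonic at all temperatures covered by the expansion.
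- If $0<\delta<\delta_{\max}$, the set of temperatures with $m^2>0$ is non-empty. It has a lower end $T_->0$ and an upper end $T_+<\infty$.
- If $\delta\le0$, there is no tachyon at $T=0$, but one appears on heating. This includes the exactly supersymmetric intersection.

For $0<\delta\ll\delta_{\max}$, the lower transition follows from (5.7):

$$T_-\simeq\Big(\frac{4\delta}{b_p\,g^2N}\Big)^{1/(p-1)},\qquad\text{so for D6 branes}\quad T_-^5\simeq\frac{64\pi^3\,\delta}{93\,\zeta(5)\,g^2N}. \tag{5.8}$$

The function $\Pi_*/g^2N$ does not depend on the coupling. The upper transition therefore occurs at $T_+$ of order $\sqrt{q_1}$, inside the regime of section 4.

The return of the tachyon has a geometric explanation. Thermal attraction reduces the local slope in the $a$-th plane by an amount proportional to $T^{p+1}w_a(0)/q_a$. With three angles, the two smaller slopes together lose more than the largest one, so the local value of $q_1-q_2-q_3$ grows. With two angles, $w_a(0)/q_a=1/(q_1+q_2)$ for both planes, and the effect cancels.

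## 6 Discussion and summary

We have reduced the one-loop tachyon amplitude to the proper-time integral (3.6), for arbitrary stacks and up to three angles. It is finite for $p\le6$. It reproduces the Born–Infeld correction to the spectrum, the supersymmetric cancellation at $T=0$, and the known consequence of self-duality.

The thermal stabilization proposed in [1, 2] does occur, in a controlled way, near supersymmetric intersections. With two angles it sets in at the single temperature bounded in (1.1). With three angles it is confined to a bounded range of temperatures. For one angle we have given the amplitude and shown why it does not by itself determine a transition temperature.

As in [2], a transition here means a zero of the tachyon mass. We have not determined its order or the endpoint of condensation, and we have not studied the stability of the neutral modes. For $p>3$, higher loops require the string completion.

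We have also not computed the corrections from static fluctuations of the light mode. Power counting, with $m^2$ and the quartic coupling both of order $\epsilon$, suggests a relative size at most of order $\epsilon^{1/2}$ when $d\ge2$, outside a narrow window around the transition. The same estimate is of order one for $d=1$. This is why D3 branes at three angles were left out of section 5.2.

It would be interesting to learn whether the upper transition survives on compact cycles, where the solution of (3.8) changes. That would bear on the thermal history of intersecting D6-brane models.

## Appendix A: Traces

**Spin traces.** In the vector representation, $E_0=\hat Pe_1^T-e_1\hat P^T$ maps $\hat P\to-e_1$ and $\bar e_1\to\hat P$. It annihilates the orthogonal directions. The two final states have weights $e^{2q_1s}$ and $1$, which gives $S_{B0}$. Likewise $E_a$ maps $\bar e_1\to e_a$ and $\bar e_a\to-e_1$, which gives $S_{Ba}$. The ghosts do not contribute.

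The matrix $\sqrt2E_0$ is, up to a phase, the lowering operator of the $so(3)$ acting on the first plane and $\hat P$. The spinor consists of eight doublets of this algebra, in each of which $E_0$ has squared matrix element $\frac12$. The final states have $J_1=-\frac12$, and the other spins are free. Thus

$$S_{F0}=-\tfrac12\cdot\tfrac12\cdot8\,e^{q_1s}c_2c_3 .$$

The matrix $E_a$ is a lowering operator of one $su(2)$ factor of the $so(4)$ acting on planes $1$ and $a$. The spinor contains four doublets of this factor, with unit matrix element and final spins $J_1=J_a=-\frac12$. Thus

$$S_{Fa}=-\tfrac12\cdot4\,e^{(q_1+q_a)s}c_{a'} .$$

**Level sums.** Let $h=-\partial_x^2+q^2x^2=q(2\hat n+1)$, so that $e^{-sh}=e^{-qs}y^{\hat n}$. Multiplication by $e^{ilx}$ is the displacement operator with parameter $\alpha=il/\sqrt{2q}$. It maps $\psi_0$ to the coherent state $|\alpha\rangle$, and $\psi_1$ to $(a^\dagger-\bar\alpha)|\alpha\rangle$.

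We use $\langle\alpha|y^{\hat n}|\alpha\rangle=e^{-|\alpha|^2(1-y)}$ and $a\,y^{\hat n}=y^{\hat n+1}a$. These give

$$\langle\psi_je^{ilx}|e^{-sh}|\psi_je^{ilx}\rangle=e^{-qs-l^2(1-y)/2q}\times\begin{cases}1,&j=0,\\ y+\dfrac{l^2(1-y)^2}{2q},&j=1.\end{cases} \tag{A.1}$$

The case $j=0$, integrated over $l$ at $s=\tau$, also gives the charged loop in the first line of (3.7).

## Appendix B: Bounds on the two-angle kernel

Put $v=\frac12(1-e^{-2\sigma})$ and $\mathcal A=u-\sigma+v$. Then (5.1) reads

$$\kappa=1+\frac{2u}{e^{2u}-1}-\mathcal G,\qquad \mathcal G=u\int_0^{(1-e^{-2u})/2}\frac{dv}{\mathcal A^2}.$$

**Upper bound.** We have $\mathcal A<u$ for $\sigma>0$, so $\mathcal G>(1-e^{-2u})/2u$. This exceeds $2u/(e^{2u}-1)$, because $\sinh u>u$. Hence $\kappa<1$.

**Lower bound.** The function $\mathcal A=u+v+\frac12\ln(1-2v)$ is concave in $v$, so it lies above its chords. Let $\xi=e^{-u}$ and $t=1-\xi$. At $\sigma=0,\ u/2,\ u$, the pair $(v,\mathcal A)$ takes the values

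$$(0,\,u),\qquad\Big(\frac t2,\,\frac{u+t}2\Big),\qquad\Big(\frac{1-\xi^2}2,\,\frac{1-\xi^2}2\Big).$$

For a positive linear function $L$, the integral of $L^{-2}$ over an interval is its length divided by the product of the end values. Applying this to the two chords gives

$$\mathcal G\le\frac1{u+t}\Big(t+\frac{2u\xi}{1+\xi}\Big).$$

Substituting and completing a square, we find

$$2(u+t)\Big(\kappa-\frac12\Big)\ge u-t-\frac{t^3}{1+\xi}+\frac{(2u\xi-t^2)^2}{1-\xi^2}.$$

Now $u=-\ln(1-t)$ with $0<t<1$, so

$$u-t>\frac{t^2}2+\frac{t^3}3+\frac{t^4}4=\frac{13}{12}t^3+\frac{t^2(1-t)(2-t)}4>t^3 .$$

The right-hand side of the previous inequality is therefore positive, and $\kappa>\frac12$.

**Limits.** At small $u$ we have $\mathcal A=u-\sigma^2+O(u^3)$. Thus $\mathcal G=1-u/3+O(u^2)$, and $\kappa=1-2u/3+O(u^2)$.

At large $u$ the range $\sigma>u/2$ is exponentially suppressed. In the remaining range $\mathcal A^{-2}=u^{-2}\big(1+O(\sigma/u)\big)$. Thus $\mathcal G=1/2u+O(u^{-2})$, and $\kappa=1-1/2u+O(u^{-2})$.

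## References

1. S. P. Chowdhury, S. Sarkar and B. Sathiapalan, JHEP 09 (2014) 063, arXiv:1403.0389.
2. V. Sethi, S. P. Chowdhury and S. Sarkar, "Finite Temperature Corrections to Tachyon Mass in Intersecting D-Branes," arXiv:1610.07140.
3. S. Sarkar and V. Sethi, "Intersecting D-Brane Stacks and Tachyons at Finite Temperature," arXiv:1801.02059.
4. S. Kalyana Rama, S. Sarkar, B. Sathiapalan and N. Sircar, Nucl. Phys. B 852 (2011) 634, arXiv:1104.2843.
5. M. Berkooz, M. R. Douglas and R. G. Leigh, Nucl. Phys. B 480 (1996) 265, hep-th/9606139.
6. A. Hashimoto and W. Taylor, Nucl. Phys. B 503 (1997) 193, hep-th/9703217.
7. K. Hashimoto and S. Nagaoka, JHEP 06 (2003) 034, hep-th/0303204; S. Nagaoka, JHEP 02 (2004) 063, hep-th/0312010.
8. J. Schwinger, Phys. Rev. 82 (1951) 664.
9. M. Bordag and V. Skalozub, arXiv:0801.2306 and arXiv:1201.1978.
10. E. S. Fradkin and A. A. Tseytlin, Nucl. Phys. B 227 (1983) 252.
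11. S. A. Abel and M. D. Goodsell, hep-th/0512072; K. Benakli and M. D. Goodsell, arXiv:0805.1874.
12. P. Anastasopoulos, I. Antoniadis, K. Benakli, M. D. Goodsell and A. Vichi, arXiv:1105.0591.
13. W. Cottrell, J. Hanson, A. Hashimoto, A. Loveridge and D. Pettengill, arXiv:1509.04750.
14. R. E. Kallosh, Nucl. Phys. B 78 (1974) 293; N. K. Nielsen, Nucl. Phys. B 101 (1975) 173; R. Kobes, G. Kunstatter and A. Rebhan, Nucl. Phys. B 355 (1991) 1.
15. A. A. Tseytlin, Nucl. Phys. B 501 (1997) 41, hep-th/9701125.
16. L. Dolan and R. Jackiw, Phys. Rev. D 9 (1974) 3320; S. Weinberg, Phys. Rev. D 9 (1974) 3357.
17. G. 't Hooft, Phys. Rev. D 14 (1976) 3432; A. D'Adda and P. Di Vecchia, Phys. Lett. B 73 (1978) 162.
18. A. Fotopoulos and T. R. Taylor, Phys. Rev. D 59 (1999) 061701, hep-th/9811224.
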